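\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sampling without redundancy]{Sampling without redundancy in Paley-Wiener spaces on homogeneous trees and hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All bandwidths at which a homogeneous tree has a Shannon sampling theorem are determined. Here a Shannon theorem means a set of vertices on which the values of a Paley-Wiener function can be prescribed freely and from which the function is recovered stably. On the tree of degree $q+1\geq 3$ such a set exists for the bandwidth $1-\frac{2\sqrt q}{q+1}\cos\theta$ if and only if $\theta/\pi$ is rational. It is also shown that on real hyperbolic spaces there is no such set at any bandwidth.
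\end{abstract}

\maketitle

\section{Introduction and Main Results}

The sampling theorem on the line makes two assertions. A band-limited function is recovered stably from its samples at the Nyquist rate, and these samples form an arbitrary square summable sequence. This paper decides when both assertions can hold on a homogeneous tree and on a hyperbolic space.

We begin with the notions involved. Let $\T_q$, $q\geq2$, be the tree all of whose vertices have degree $q+1$, and let $L_2(\T_q)$ be the space of square summable functions on its vertices. The combinatorial Laplace operator is
$$
\mathcal L=I-\frac{\sqrt q}{q+1}A,\qquad Af(x)=\frac1{\sqrt q}\sum_{y\sim x}f(y).
$$
Following Pesenson \cite{P08}, \cite{P09}, we denote by $PW_\omega(\T_q)$ the spectral subspace of $\mathcal L$ for the interval $[0,\omega]$. The spectrum of $A$ is $[-2,2]$ and contains no eigenvalues. So $PW_\omega(\T_q)$ is a proper nonzero subspace exactly when
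\begin{equation}\label{omega}
\omega=1-\frac{2\sqrt q}{q+1}\cos\theta,\qquad 0<\theta<\pi .
\end{equation}

\begin{defn}
A set $U$ is a \emph{complete interpolating set} for a Hilbert space $H$ of functions if the restriction $f\mapsto f|_U$ is an isomorphism of $H$ onto $l_2(U)$.
\end{defn}

Equivalently, the reproducing kernels at the points of $U$ form a Riesz basis of $H$. In this case every $f\in H$ is the sum of a cardinal series
$$
f=\sum_{u\in U}f(u)L_u,\qquad L_u\in H,\qquad L_u(v)=\delta_{u,v}\quad (u,v\in U),
$$
and $\|f\|^2$ is comparable to $\sum_{u\in U}|f(u)|^2$.

In \cite{P08}, \cite{P09} Paley-Wiener functions on a graph are reconstructed, by frames and by variational splines, from complements of sets that satisfy a Poincar\'e inequality. Further sufficient conditions for stable sampling are given in \cite{FuP} and \cite{Gi}; trees are among the main examples in \cite{P08}, \cite{Gi}. The sets in \cite{P08}, \cite{P09} remain uniqueness sets for a slightly larger bandwidth, so on a tree their samples are always redundant. On the graph $\Z$ redundancy can be avoided at every bandwidth, see \cite{KN}. On a tree the answer turns out to be arithmetic.

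Fix an end of $\T_q$. Each vertex then has one parent, which lies towards this end, and $q$ children. Let $|x|\in\Z$ be a \emph{depth} function, which increases by one from a parent to its children. Its level sets are the horocycles. Our main result is the following.

\begin{thm}\label{main}
Let $q\geq2$ and let $\omega$ be given by \eqref{omega}.

1) If $\theta/\pi$ is rational, then $PW_\omega(\T_q)$ has a complete interpolating set.

2) If $\theta/\pi$ is irrational, then $PW_\omega(\T_q)$ has no complete interpolating set.

3) If $\theta/\pi=p/m$ in lowest terms and $|2p-m|\leq1$, then one can take the union of horocycles $\{x:\ p|x|\bmod m\in\{0,\dots,p-1\}\}$.
\end{thm}

Thus the bandwidths with a Shannon theorem form a countable dense subset of the spectrum. For instance, every third horocycle gives a complete interpolating set for $\theta=\pi/3$. For general rational $\theta/\pi$ our construction gives no explicit Riesz bounds.

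The continuous counterpart of $\T_q$ is the hyperbolic space $\mathbb H^{n+1}$. Its Paley-Wiener space $PW_\omega(\mathbb H^{n+1})$ is the spectral subspace of $-\Delta$ for $[0,\omega]$, and it is nonzero for $\omega>n^2/4$. Sufficiently dense sets allow reconstruction in these spaces \cite{P00}, \cite{FeP}.

\begin{thm}\label{hyp}
For $n\geq1$ and $\omega>n^2/4$ the space $PW_\omega(\mathbb H^{n+1})$ has no complete interpolating set.
\end{thm}

The closest earlier results are Euclidean. Kozma, Nitzan and Olevskii \cite{KNO} found a spectrum with no complete interpolating set. Ortega-Cerd\`a \cite{OC} and Wan \cite{W} recently proved that a ball in $\R^n$, $n\ge2$, is such a spectrum. Sampling sets of almost critical density were constructed by Bownik and van Velthoven \cite{BV} under a doubling condition, which excludes trees and hyperbolic spaces. The case $\theta=\pi/2$ of Theorem \ref{main} is an instance of the well-known downsampling of bipartite graphs \cite{NO}.

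From \cite{OC} we borrow the framework of the negative results: the distance between two projections, its transfer to a stationary space of weak limits, the one-sided limit of spectral projections, and the use of bumps. The contradiction in \cite{OC} comes from the geometry of the boundary of the spectrum. It is not available here, because in the stationary space the edge of the band consists of just two waves, as on the line. Our obstruction is the relative phase of these waves.

For the positive result we start from a union of horocycles, which in general carries infinitely many redundant samples. Deleting them one by one produces errors that may grow exponentially down the tree. We delete them in large finite patterns, designed so that each pattern is almost insensitive to everything above it.

\section{Paley-Wiener spaces on trees and sampling on horocycles}

We use the following elementary fact, see for example \cite[Section 2]{OC}. If $P,Q$ are orthogonal projections, then $Q:\ran P\to\ran Q$ is an isomorphism if and only if $\|P-Q\|<1$. It has two consequences. First, if $\|P-Q\|\le\kappa$, then
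\begin{equation}\label{angle}
\begin{aligned}
\|Pg\|^2&\geq(1-\kappa^2)\|g\|^2 &&\text{when } Qg=g,\\
\|(I-P)f\|^2&\geq(1-\kappa^2)\|f\|^2 &&\text{when } Qf=0.
\end{aligned}
\end{equation}
Second, there is a \emph{duality}: a set $U\subset Y$ is complete interpolating for a closed subspace $H\subset l_2(Y)$ if and only if $Y\setminus U$ is complete interpolating for $H^\perp$.

For $k\le|x|$ let $x_k$ be the ancestor of $x$ at depth $k$. Take a vertex $v$ of depth $k$ and a function $\psi$ on its children with sum zero and norm one. The \emph{sector} of $(v,\psi)$ consists of the functions which are supported on the proper descendants of $v$ and have there the form
$$
\psi(x_{k+1})\,q^{-(|x|-k-1)/2}f(|x|-k),\qquad f\in l_2(\{1,2,\dots\}).
$$
We call $f$ the profile. Let $v$ run over all vertices and $\psi$ over an orthonormal basis. Then $L_2(\T_q)$ is the orthogonal sum of the sectors, because on each horocycle we obtain a Haar basis. On profiles $A$ acts as $f(j+1)+f(j-1)$ with $f(0)=0$. Hence $PW_\omega(\T_q)$ consists of the functions all of whose profiles have the form
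\begin{equation}\label{profile}
f(j)=\int_0^\theta \hat f(t)\sin (jt)\,dt,\qquad \hat f\in L_2(0,\theta).
\end{equation}
We identify these profiles with the odd elements of the classical space $PW^\theta$ of entire functions of type at most $\theta$ that are square integrable on $\R$.

Let $E\subset\Z$ have period $M$ and $\ell$ points per period, and let $\theta=\pi\ell/M$. Restriction to the set $U_E=\{x:|x|\in E\}$ acts on the profiles of a sector of depth $k$ as
$$
\cR_kf=(f(n-k))_{n\in E,\,n>k}.
$$
Let $\lambda_1<\dots<\lambda_\ell$ be the points of $(E-k)\cap[1,M]$, and put
\begin{equation}\label{zk}
\gamma_k=\ell-\frac2M\sum_{i=1}^\ell\lambda_i,\qquad
z_k(s)=\prod_{i=1}^\ell\frac{\Gamma\big((s-k+\lambda_i)/M\big)}{\Gamma\big(1+(s-k-\lambda_i)/M\big)} .
\end{equation}
Then $z_{k+M}(s+M)=z_k(s)$, and $z_k>0$ on $(k,\infty)$. By Stirling's formula $z_k(s)$ is asymptotic to $((s-k)/M)^{-\gamma_k}$ as $s\to\infty$ in the half-plane $\re s\geq k$. Directly from the definition,
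\begin{equation}\label{gamma}
\gamma_{k+1}-\gamma_k=\frac{2\ell}M-2\cdot1_E(k+1),\qquad \frac1M\sum_{k=1}^M\gamma_k=-\frac\ell M,
\end{equation}
and these relations determine $\gamma_k$. Put $\Psi(s)=\prod_{e\in E\cap[1,M]}\sin(\pi(e-s)/M)$. Note that $|\Psi'|$ is positive and periodic on $E$.

\begin{lem}\label{line}
1) If $-3/2<\gamma_k<1/2$ and $\gamma_k\neq-1/2$, then $\cR_k$ is an isomorphism of the odd part of $PW^\theta$ onto $l_2$.

2) If $1/2<\gamma_k<1$, then $\cR_k$ is bounded below, and the orthogonal complement of its range is spanned by $(z_k(n)/\Psi'(n))_{n\in E,\,n>k}$.
\end{lem}

\begin{proof}
We use Pavlov's theorem \cite{Pa}: a separated real sequence is complete interpolating for $PW^\theta$ if its symmetric canonical product $G$ has exponential type $\theta$ and $|G(x+i)|^2$ is a Muckenhoupt $A_2$ weight. The last condition holds if $|G(x+i)|\asymp(1+|x|)^\gamma$ with $|\gamma|<1/2$.

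Let $\Lambda=(E-k)\cap(0,\infty)$. Up to a constant factor the canonical product of $\pm\Lambda$ is
\begin{equation}\label{G}
G(x)=\prod_{j=1}^{\ell}\frac1{\Gamma((\lambda_j+x)/M)\,\Gamma((\lambda_j-x)/M)}=\pm\pi^{-\ell}\,\frac{\Psi(k+x)}{z_k(k+x)} .
\end{equation}
It is even and has type $\theta$, and $|G(x+i)|\asymp(1+|x|)^{\gamma_k}$. So $\pm\Lambda$ is complete interpolating if $|\gamma_k|<1/2$, and $\pm\Lambda\cup\{0\}$ is complete interpolating if $|\gamma_k+1|<1/2$. Taking odd parts gives 1).

In case 2) the same argument applies to $\Lambda'=\Lambda\setminus\{\lambda_1\}$, since $G_1(x)=G(x)/(1-x^2/\lambda_1^2)$ has exponent $\gamma_k-2$. Hence $\cR_k$ is bounded below and its range has codimension one. The odd Lagrange function of $\lambda\in\Lambda'$ is $2xG_1(x)/((x^2-\lambda^2)G_1'(\lambda))$, and its value at $\lambda_1$ is $-G'(\lambda_1)/G'(\lambda)$. Therefore $\sum_{\lambda\in\Lambda}f(\lambda)/G'(\lambda)=0$ for all odd $f\in PW^\theta$. It remains to use \eqref{G}.
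\end{proof}

\textbf{Proof of the third part of Theorem \ref{main}.}
Let $y(n)=np\bmod m$ and $E=\{n:y(n)<p\}$. By \eqref{gamma}, $\gamma_k=(2y(k)-m-p+1)/m$. If $|2p-m|\le1$, these numbers lie in $(-3/2,1/2)$. They differ from $-1/2$, because either $m$ is odd, or $m=2$ and $\gamma_k\in\{-1,0\}$. There are only finitely many different operators $\cR_k$, and by Lemma \ref{line} all of them are isomorphisms. \qed

\section{Complete interpolating sets for rational $\theta/\pi$}

Let $\theta/\pi=p/m$ in lowest terms. Multiplication by $(-1)^{|x|}$ changes $A$ to $-A$. By duality we may therefore replace $\theta$ by $\pi-\theta$. The case $\theta=\pi/2$ is settled, so we assume that $2p<m$.

\subsection*{The space of redundancies}
Put $M=3m$. Let $y(n)=np\bmod m$, with the exception that $y(n)=m$ when $M$ divides $n$. We take
$$
E=\{n:y(n)<p\}\cup(1+M\Z).
$$
This set has $3p$ points per period. On $E$ we have $y\le p$, with equality only on $1+M\Z$. Since $y(k+1)-y(k)=p-m1_E(k+1)$ and $y$ has mean $(m-1)/2+1/3$, the relations \eqref{gamma} give
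$$
\gamma_k=\frac{2y(k)-m-p+1/3}{m}\in(-3/2,1)\setminus\{\pm1/2\}.
$$
Let $S=\{k:\gamma_k>1/2\}$. This set has period $M$, contains $0$ and does not contain $1$.

By Lemma \ref{line}, restriction to $U_E$ is an isomorphism of $PW_\omega(\T_q)$ onto $l_2(U_E)\ominus Z$, where $Z$ consists of the functions
\begin{equation}\label{Z}
g_a(x)=\frac{q^{-|x|/2}}{\Psi'(|x|)}\sum_{k\in S,\ k<|x|}a(x_{k+1})z_k(|x|).
\end{equation}
Here $a$ is defined on the children of the vertices with depth in $S$, it has sum zero over the children of each such vertex, and
$$
\|g_a\|^2\asymp\|a\|^2:=\sum_cq^{-|c|}|a(c)|^2<\infty.
$$
By duality, \emph{it suffices to find a complete interpolating set $R\subset U_E$ for $Z$}. Then $U_E\setminus R$ is complete interpolating for $PW_\omega(\T_q)$.

\begin{lem}\label{indep}
Let $k_0\in\Z$ and $a\in l_2(S\cap(-\infty,k_0])$. The function $\varphi_a=\sum a_kz_k$ is analytic and bounded by $C\|a\|$ in the half-plane $\re s>k_0$. If $\varphi_a\equiv0$, then $a=0$.
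\end{lem}

\begin{proof}
The first claim follows from the Cauchy-Schwarz inequality, since $\gamma_k>1/2$ on $S$. For the same reason $\varphi_a$ is meromorphic in the plane, and only the finitely many terms with $k>n$ can have a pole at $n$. By \eqref{zk}, the poles of $z_k$ are the points $2k-e\notin E$ with $e\in E$, $e>k$. For $k\in S$ we have
\begin{equation}\label{yS}
m/2\leq 2y(k)-m-p\leq m-p .
\end{equation}

Let $a\neq0$. Among the indices with $a_k\ne0$ consider those with the least $y(k)$, and let $k$ be the largest of them. Let $e$ be the first point of $1+M\Z$ after $k$, and put $n=2k-e\geq k-M$. By \eqref{yS}, $y(n)=2y(k)-m-p>p$. Hence $n\notin E$, and $n$ is a pole of $z_k$.

Suppose that $n$ is also a pole of $z_{k'}$, where $k'\neq k$ and $a_{k'}\neq0$. Then $e'=2k'-n\in E$, and $y(e')\equiv p+2(y(k')-y(k))$ modulo $m$. By \eqref{yS} and the choice of $k$, the right side lies in $[p,m)$. It follows that $y(k')=y(k)$ and $e'\in1+M\Z$. So $k'\equiv k$ modulo $m$ and $2k'\equiv2k$ modulo $3m$, which gives $k'\equiv k$ modulo $M$. Therefore $k'\leq k-M\le n$. This is impossible, since all poles of $z_{k'}$ are less than $k'$. Thus $\varphi_a$ has a pole at $n$.
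\end{proof}

\subsection*{Blocks}
A \emph{pattern} with root $u$ is a finite connected set $\cT$ which consists of $u$ and some of its descendants, and all of whose leaves have depth in $E$. Here a leaf is a vertex with no child in $\cT$. A \emph{node} is a vertex of $\cT$ which has depth in $S$ and is not a leaf.

To each of the $q$ children $c$ of a node, whether in $\cT$ or not, we attach an unknown $a(c)$, and we require these $q$ unknowns to have sum zero. Thus there are $q-1$ free unknowns per node. Given a function $\varphi$ on $E$, called the \emph{input}, we consider the system
\begin{equation}\label{system}
\varphi(|x|)+\sum_{k\in S,\ |u|\le k<|x|}a(x_{k+1})z_k(|x|)=0,\qquad x\text{ a leaf of }\cT .
\end{equation}

\begin{defn}
A pattern whose root $u$ is a node is a \emph{block} if \eqref{system} is a nonsingular square system. Let $a^j$ be its solution for the input $z_j$, where $j\in S$ and $j<|u|$. The \emph{cost} of the block is
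$$
\sum_cq^{|u|-|c|}\sum_{j\in S,\ j<|u|}|a^j(c)|^2 .
$$
\end{defn}

\begin{lem}\label{assembly}
Suppose that every residue class modulo $M$ in $S$ contains the depth of the root of a block of cost less than $1/M$. Then $Z$ has a complete interpolating set.
\end{lem}

\begin{proof}
Fix one such block for each class. At every vertex with depth in $S$ fix a copy of the block of its class. Starting from a depth $-L$ and moving down, select the copy at $v$ whenever $v$ is not a node of a copy selected earlier. An earlier copy that contained a proper descendant of $v$ would have $v$ as a node. So the selected copies have disjoint sets of nodes and disjoint sets of leaves. The blocks have bounded height. Letting $L\to\infty$ along a diagonal subsequence, we obtain a family of blocks with disjoint sets of leaves, in which every vertex with depth in $S$ is a node exactly once. Let $R$ be the set of all their leaves.

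Consider the bounded operator $\cR a=(\Psi'(|x|)g_a(x))_{x\in R}$. Write $\cR=\cR'+\cR''$, where $\cR'$ retains in \eqref{Z} the terms from the nodes of the block of $x$, and $\cR''$ retains the terms from the proper ancestors of its root. The operator $\cR'$ is an orthogonal sum of copies of finitely many invertible matrices, so it is an isomorphism. Hence $\cR=\cR'(I-\mathcal N)$, where on the block with root $u$
$$
\mathcal Na(c)=\sum_{j\in S,\ j<|u|}a^j(c)\,a(u_{j+1}).
$$
As functions of $u$ on a horocycle $|u|=k$, the terms $a(u_{j+1})$ with different $j$ are orthogonal. Moreover,
$$
\sum_{|u|=k}q^{-k}|a(u_{j+1})|^2=\alpha_j:=\sum_{|c|=j+1}q^{-|c|}|a(c)|^2.
$$
We estimate $\|\mathcal Na\|^2$ by summing over all copies, selected or not. If $u^k$ is any vertex of depth $k$, this gives
$$
\|\mathcal Na\|^2\leq\sum_{j\in S}\alpha_j\sum_{k\in S,\ k>j}\ \sum_{c}q^{k-|c|}|a^j(c)|^2,
$$
where the innermost sum refers to the copy at $u^k$. By periodicity, for fixed $j$ the sum over $k$ in one residue class is at most the cost of the block of that class. Therefore $\|\mathcal N\|<1$, and $\cR$ is an isomorphism.
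\end{proof}

\subsection*{Available functionals}
A \emph{functional} is a finitely supported real sequence $F=(F_n)_{n\in E}$. We write
$$
F(\varphi)=\sum F_n\varphi(n),\qquad \|F\|_1=\sum|F_n|,\qquad F[k]=\sum_{n>k}F_nz_k(n).
$$

\begin{defn}
A functional $F$ is \emph{available at depth $k$} if there is a pattern with root of depth $k$ for which the following hold. The system \eqref{system} has one more equation than free unknowns, it is solvable exactly when $F(\varphi)=0$, and its solution is then unique.
\end{defn}

Availability is not affected by a nonzero scalar factor. The evaluation $\delta_n$, $n\in E$, is available at depth $n$: take a single vertex. The following rules produce further functionals.

\smallskip
(R1) \emph{If $k\notin S$ and $F$ is available at depth $k+1$, then $F$ is available at depth $k$.} Attach the pattern to one child of the new root.

\smallskip
(R2) \emph{If $k\in S$, and $F^1,\dots,F^q$ are available at depth $k+1$ with $F^c[k]\neq0$, then $\sum_cF^c/F^c[k]$ is available at depth $k$.} Attach the pattern of $F^c$ to the child $c$. It receives the input $\varphi+a(c)z_k$, which forces $a(c)=-F^c(\varphi)/F^c[k]$. These numbers must have sum zero.

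\smallskip
(R3) \emph{If $k\in S$, $k+1\notin S$, and $X,Y$ are available at depth $k+2$ with $Y[k]\neq0$, then $X-X[k]Y/Y[k]$ is available at depth $k$.} Below each of $q-1$ children of the root attach the pattern of $Y$ to one grandchild. This forces $a(c)=-Y(\varphi)/Y[k]$ for these children. Below the first of them attach also the pattern of $X$, to a second grandchild.

\smallskip
Suppose that $F$ is available at depth $j$ and that $F[k]\neq0$ for all $k\in S\cap[i,j)$. Then (R1), and (R2) with equal functionals, make $F$ available at depth $i$. We call this \emph{lifting}. All unknowns introduced by lifting vanish in the solution. Nonzero nonnegative functionals can always be lifted.

Finally, let $k\in S$, and let $F$ be available at depth $k+1$ with $F[k]\ne0$. Attaching its pattern to $q-1$ children of a vertex of depth $k$ gives a block, in which
\begin{equation}\label{top}
a^j(c)=-F[j]/F[k]\quad\text{for these children.}
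\end{equation}
So we need a functional for which $F[k]$ is much larger than the values $F[j]$, $j<k$. We first find one and then make a small perturbation of it available.

\subsection*{Blocks of small cost}
We have $(\log z_0)''(s)=\gamma_0s^{-2}+O(s^{-3})$. Fix $d\in1+M\Z$, $d\geq2$, such that $\log z_0$ is convex on $[d,\infty)$. Fix a multiple $h\geq d$ of $M$ with $q^{h/M}\geq36$. Put
$$
n_j=d+jh,\qquad e_j=\delta_{n_j},\qquad \sigma_j=z_0(n_j),\qquad \rho_j=\sigma_j/\sigma_{j-1}.
$$
Then $e_j[ih]=\sigma_{j-i}$ for $i\le j$, and $e_j[ih]=0$ for $i>j$. The sequence $\rho_j$ increases, and $\rho_j=1-\gamma_0/j+O(j^{-2})$. Below $D$ is a large integer, and the positive constants $c,C$ do not depend on $D$.

\begin{lem}\label{drop}
Let $v\in S\cap(-M,0]$ and $0<\eta\leq1/4$. There is an integer $C_1\geq2$ such that for all large $D$, with $K=C_1D$, there are $k_*\in\{v,v-M\}$ and $F\in\operatorname{span}\{e_{D+2},\dots,e_K\}$ for which
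$$
\|F\|_1\leq2e^{D^2},\quad F[Dh]=0,\quad |F[k_*]|\geq\frac\eta2,\quad
\Big(\sum_{k\in S,\,k<k_*}F[k]^2\Big)^{1/2}\leq4\eta|F[k_*]| .
$$
\end{lem}

\begin{proof}
Fix $i\in S$, $i\le 0$. We claim that for some $C_1$ and all large $D$ there is an $F$ in this span, with $\|F\|_1\le e^{D^2}$, such that $(F[k])_{k\in S,\,k\le0}$ is within $\eta^2$ of $\delta_i$ in $l_2$.

Otherwise, for every $C_1$ and infinitely many $D$, the separation theorem gives a real unit vector $a\in l_2(S\cap(-\infty,0])$ with
$$
a_i\geq\eta^2+e^{D^2}\max_{D+2\le j\le K}|\varphi_a(n_j)| .
$$
In particular $|\varphi_a(n_j)|\le e^{-D^2}$. Let $b(s)=\prod_{j=D+2}^K(s-n_j)/(s+n_j)$, and let $b_j$ be the same product without its $j$-th factor. Since $|b_j(n_j)|\geq(2n_K)^{-K}$, the function $L=\sum_j\varphi_a(n_j)b_j/b_j(n_j)$ tends to zero uniformly in $\re s>0$ as $D\to\infty$. The bounded function $\varphi_a-L$ vanishes at the zeros of the Blaschke product $b$. Hence $|\varphi_a|\leq C|b|+o(1)$, with $C$ independent of $C_1$. For fixed $s>0$ we have $|b(s)|\to C_1^{-2s/h}$. Take a weak limit of $a$ as $D\to\infty$, and then another one as $C_1\to\infty$. We obtain a vector with $a_i\geq\eta^2$ and $\varphi_a\equiv0$. This contradicts Lemma \ref{indep} and proves the claim.

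Let $F',F''$ be given by the claim for $i=v$ and $i=v-M$, with a common $C_1$. Choose $F=\alpha F'+\beta F''$ with $\max(|\alpha|,|\beta|)=1$ and $F[Dh]=0$. Then $(F[k])_{k\le0}$ is within $2\eta^2$ of $\alpha\delta_v+\beta\delta_{v-M}$. Take $k_*=v-M$ if $|\beta|\geq\eta$, and $k_*=v$ otherwise.
\end{proof}

The next lemma supplies parameters that can be tuned with very high precision.

\begin{lem}\label{tune}
Let $K=C_1D$, $\cK=S\cap(-2M,Kh]$ and $r=|\cK|$. For large $D$ there is an integer $N\in[D^5,2D^5]$ such that the space $\cG=\operatorname{span}\{e_N,\dots,e_{N+r-1}\}$ and its simplex $\cG_1$ of probability vectors have the following properties.

1) The map $G\mapsto(G[k])_{k\in\cK}$ is a bijection of $\cG$ onto $\R^{\cK}$, and $\|G\|_1\le e^{D^3}\max_{k\in\cK}|G[k]|$.

2) Every element of $\cG_1$ is within $\delta=e^{-D^5/10}$ of an element of $\cG_1$ that is available at depth $(K+1)h$. Its pattern is built by lifting and by applying (R2) to elements of $\cG_1$ at the depths $jh$, $K<j\leq N/2$.
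\end{lem}

\begin{proof}
1) The ratio $z_k(x+h)/z_k(x)$ is a quotient of two products of at most $h$ factors $x-i$, with integers $i=O(D)$. So the determinant
$$
\det\big(z_k(x+lh)/z_k(x)\big)_{k\in\cK,\ 0\le l<r}
$$
is a rational function of degree $O(D^2)$. Suppose that it vanishes identically. Take a minimal subfamily of the $z_k$ whose corresponding determinant vanishes identically. The determinants of its proper subfamilies have no large zeros. By Casorati's criterion a nontrivial combination of the $z_k$ then vanishes at $n_j$ for all large $j$. A bounded analytic function in a half-plane with such zeros is zero, which contradicts Lemma \ref{indep}.

Hence the determinant is nonzero at $x=n_N$ for some $N\in[D^5,2D^5]$. Clearing denominators in each row gives a nonsingular integer matrix with entries at most $e^{CD\log D}$. By Cramer's rule its inverse has entries at most $e^{CD^2\log D}$. Together with $z_k(n_N)\geq c/N$ this proves 1).

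2) For $K<j\le N/2$ define a bijection $B_j$ of $\cG_1$ by $(B_jG)_n=G_nz_{jh}(n)/G[jh]$. The numbers $z_{jh}(n_l)$, $N\le l<N+r$, agree up to a factor $1+O(r/N)$. So $B_j$ and $B_j^{-1}$ have Lipschitz constants $1+o(1)$ in the norm $\|\cdot\|_1$. Up to a scalar, (R2) at depth $jh$ turns $G^1,\dots,G^q\in\cG_1$ into
\begin{equation}\label{mean}
G=B_j^{-1}\Big(\frac1q\sum_cB_jG^c\Big).
\end{equation}
Every $G\in\cG_1$ has such a representation with
$$
\sum_c(|\operatorname{supp}G^c|-1)\leq|\operatorname{supp}G|-1;
$$
it is enough to cut $B_jG$ into $q$ consecutive pieces of mass $1/q$. Split a given $G$ in this way for $j=K+1,\dots,\lfloor N/2\rfloor$ in turn. Fewer than $r$ of the final vectors fail to be point masses. Replace each of them by a point mass and recombine by \eqref{mean}. The result is available at depth $(K+1)h$. The map \eqref{mean} has Lipschitz constant at most $3/5$ in each argument. So the error is at most $2r(3/5)^{\lfloor N/2\rfloor-K}\leq\delta$.
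\end{proof}

\begin{lem}\label{cheap}
Every residue class modulo $M$ in $S$ contains the depths of roots of blocks of arbitrarily small cost.
\end{lem}

\begin{proof}
Let $v\in S\cap(-M,0]$ represent the class and fix $\eta$. Take $K,k_*,F$ from Lemma \ref{drop} and $N,\cG$ from Lemma \ref{tune}. Put $w=Dh$ and $w'=(D+1)h$.

\smallskip
\emph{Step 1: a correction operator.} Define
$$
T_jG=G-G[jh]\,e_j/\sigma_0,\qquad T=T_{D+2}T_{D+3}\cdots T_K .
$$
Thus $T_j$ is the rule (R3) at depth $jh$ with $Y=e_j$, and $\|T\|\le e^{CD}$. The functional $G-TG$ is the unique element of $\operatorname{span}\{e_{D+2},\dots,e_K\}$ whose values at $[jh]$, $D+2\le j\le K$, equal those of $G$.

Let $G_0$ be the barycenter of $\cG_1$. Write $g_i=G_0[ih]$ and $G_0-TG_0=\sum_{j=D+2}^K c_je_j$. For $D\le i<K$ we have $g_{i+1}\geq g_i\geq\rho_{N-K}\,g_{i+1}$ and $g_i\geq c/N$. We argue as in Kaluza's theorem on log-convex sequences \cite{Ka}. Clearly $c_K>0$. If $D+1\le i<K$ and $c_j\geq0$ for $j>i$, then
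$$
\sum_{j>i}c_j\sigma_{j-i}\leq\rho_K\sum_{j>i}c_j\sigma_{j-i-1}=\rho_Kg_{i+1},
$$
and therefore
$$
g_i\geq g_i-\sum_{j>i}c_j\sigma_{j-i}\geq(\rho_{N-K}-\rho_K)g_{i+1}\geq cg_i/K .
$$
The difference in the middle equals $\sigma_0c_i$ if $i\geq D+2$, and it equals $(TG_0)[w']$ if $i=D+1$. By induction $0\le c_i\le1$ for all $i$. Also $\sum c_j\sigma_{j-D}\le\rho_Kg_{D+1}\le g_D$. We have shown that
\begin{equation}\label{base}
\|TG_0\|_1\leq K,\qquad \mu:=\frac{(TG_0)[w']}{G_0[w']}\in[c/K,1],\qquad (TG_0)[w]\geq0 .
\end{equation}

\smallskip
\emph{Step 2: an exact formula for $F$.} For $G,H\in\cG$ put
$$
\Sigma(G,H)=(q-1)\frac{G}{G[w']}+\frac{TH}{(TH)[w']} .
$$
Given two pairs $(G,H)$ and $(\tilde G,\tilde H)$, put
\begin{equation}\label{Phi}
Y=\Sigma(G,H),\qquad X=\Sigma(\tilde G,\tilde H),\qquad \Phi=X-\frac{X[w]}{Y[w]}\,Y .
\end{equation}
These formulas are the rule (R2) at depth $w'$ and the rule (R3) at depth $w$. They do not change when any of the four vectors is rescaled.

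By Lemma \ref{tune} there is $G'\in\cG$ with $\|G'\|_1\leq e^{2D^3}$ such that
$$
G'[jh]=F[jh]\quad(D+2\le j\le K),\qquad G'[w']=\frac{q-1}qF[w'].
$$
Then $TG'=G'-F$. Let $t=e^{-D^4}$ and take
$$
G=H=G_0,\qquad \tilde G=\mu G_0-\frac t{q-1}G',\qquad \tilde H=G_0+tG' .
$$
After normalization these four vectors lie in $\cG_1$ and have all coordinates at least $1/(2r)$. The choice of $\mu$ and $G'[w']$ gives $\tilde G[w']=(T\tilde H)[w']$. Hence $Y$ is a multiple of $Y_0=(q-1)\mu G_0+TG_0$, and $X=(Y_0-tF)/\tilde G[w']$. Since $F[w]=0$, we obtain
$$
\Phi=-tF/\tilde G[w'] .
$$
By \eqref{base} all denominators in these formulas lie between $D^{-C}$ and $D^C$, and $\|X\|_1,\|Y\|_1\leq D^C$.

\smallskip
\emph{Step 3: passage to available functionals.} We replace each of the four normalized vectors by an element of $\cG_1$ which is available at depth $(K+1)h$ and lies within $2\sqrt\delta$ of it. This changes $\Phi$ by at most $e^{CD}\sqrt\delta$, which is negligible compared with $t$. The bounds at the end of Step 2 persist, and by Lemma \ref{drop}, for large $D$,
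\begin{equation}\label{Phidrop}
\Phi[k_*]\neq0,\qquad\Big(\sum_{k\in S,\,k<k_*}\Phi[k]^2\Big)^{1/2}\leq5\eta|\Phi[k_*]| .
\end{equation}
To lift between consecutive applications of the rules we need, for $k\in S$:
\begin{itemize}
\item[(a)] $(T_j\cdots T_KH)[k]\neq0$ if $(j-1)h<k<jh$ and $D+2\le j\le K$, and the same for $\tilde H$;
\item[(b)] $Y[k]\neq0$ and $X[k]\neq0$ if $w<k<w'$;
\item[(c)] $\Phi[k]\neq0$ if $k_*<k<w$.
\end{itemize}
Choose the vectors in the order $H,\tilde H,G,\tilde G$. After clearing denominators, each condition says that a linear form in the last vector involved does not vanish. This form is a nonzero multiple of the value at $[k]$ plus a combination of values at other points of $\cK$. By part 1) of Lemma \ref{tune} it is not the zero form. So each vector has to avoid $O(D)$ hyperplanes in a simplex of dimension $O(D)$. By comparison of volumes, their $\delta$-neighborhoods do not cover a ball of radius $\sqrt\delta$. Part 2) of Lemma \ref{tune} therefore provides the required choice.

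Now $TH$ and $T\tilde H$ are available at depth $(D+2)h$, the functionals $X$ and $Y$ at depth $w'$, and $\Phi$ at depth $w$. We lift $\Phi$ to depth $k_*+1$ and form the block with root of depth $k_*$.

\smallskip
\emph{Step 4: the cost.} Regard $(z_j)_{j\in S,\,j<k_*}$ as a single bounded input with values in $l_2$, so that each unknown $a(c)=(a^j(c))_j$ is a vector. By \eqref{top} and \eqref{Phidrop}, the children of the root contribute at most $25q\eta^2$ to the cost. Lifting contributes nothing. The remaining nodes have depths $jh$, $D\le j\le N/2$.

Measure the input that enters a vertex by the maximum of its norm over the depths of the leaves below this vertex. By the formulas in (R2) and (R3), the unknowns at each remaining node are at most $D^C$ times the input there. In passing the depths $w$ and $w'$ the input grows by a factor at most $D^C$. At the depths $jh$ with $D+2\le j\le K$ it at most doubles, because $\sigma_i\le\sigma_0$. For $j>K$ it at most triples, because the numbers $z_{jh}(n_l)$, $N\le l<N+r$, agree up to a factor $2$. Thus $\|a(c)\|\leq D^C3^j$ for the children of the nodes of depth $jh$.

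A vertex of the block with depth in $1+M\Z$ has at most one child in the block, except at the depths $ih+1$, where it has at most two. So the block has at most $q^{jh-k_*}(2q^{-h/M})^j$ vertices of depth $jh$. Its cost is therefore at most
$$
25q\eta^2+D^C\sum_{j\geq D}(18q^{-h/M})^j\leq25q\eta^2+2D^C2^{-D}.
$$
It remains to take $\eta$ small and then $D$ large.
\end{proof}

\textbf{Proof of the first part of Theorem \ref{main}.}
By Lemmas \ref{cheap} and \ref{assembly} the space $Z$ has a complete interpolating set $R$. By duality, $U_E\setminus R$ is a complete interpolating set for $PW_\omega(\T_q)$. \qed

\section{The obstruction for irrational $\theta/\pi$}

We state the obstruction in a form that serves both for trees and for hyperbolic spaces. Let $(X,\mu)$ be a probability space, $\mathcal H$ a separable Hilbert space, and $Q_\xi$, $\xi\in X$, a measurable family of orthogonal projections in $\mathcal H$. Let $A_\tau$ be bounded self-adjoint operators in $\mathcal H$, defined for small $\tau\geq0$. For a fixed real $\beta$ put $P_\tau=1_{[\beta,\infty)}(A_\tau)$. All these operators act pointwise in $L_2(X;\mathcal H)$, where we denote the family $Q_\xi$ by $Q$.

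\begin{lem}\label{obst}
The following four conditions cannot hold together.

(H1) $\|P_\tau-Q_\xi\|\leq\kappa<1$ for all $\xi$ and $\tau$.

(H2) There are isometries $J_\varepsilon:L_2(X)\to L_2(X;\mathcal H)$, a norm continuous family of self-adjoint operators $\cA_\tau$ in $L_2(X)$, and an orthogonal projection $\cQ$ in $L_2(X)$, such that
$$
\|A_\tau J_\varepsilon-J_\varepsilon\cA_\tau\|\to0,\qquad\|QJ_\varepsilon-J_\varepsilon\cQ\|\to0\qquad(\varepsilon\to0).
$$
The operators $\cA_0$ and $\cQ$ commute with complex conjugation.

(H3) The kernel of $\cA_0-\beta$ has an orthonormal basis $\zeta,\bar\zeta$. For $\tau>0$ these are eigenvectors of $\cA_\tau$, with eigenvalues below $\beta$ and above $\beta$ respectively.

(H4) For every complex $b$ with $|b|=1$ there is a measurable set $\Omega\subset X$ such that $f_\varepsilon=1_\Omega J_\varepsilon\re(b\zeta)$ satisfies
$$
\limsup_{\varepsilon\to0}\|(I-P_0)f_\varepsilon\|^2<(1-\kappa^2)\liminf_{\varepsilon\to0}\|f_\varepsilon\|^2 .
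$$
\end{lem}

\begin{proof}
By polynomial approximation, $\|\chi(A_\tau)J_\varepsilon-J_\varepsilon\chi(\cA_\tau)\|\to0$ for every continuous $\chi$. Let $\cQ g=g$. Apply the first inequality in \eqref{angle} to $QJ_\varepsilon g$ and let $\varepsilon\to0$. This gives $\|\chi(\cA_\tau)g\|^2\geq(1-\kappa^2)\|g\|^2$ whenever $\chi\geq1_{[\beta,\infty)}$. Hence
$$
\|1_{[\beta,\infty)}(\cA_\tau)g\|^2\geq(1-\kappa^2)\|g\|^2 .
$$
Let $\Pi=1_{(\beta,\infty)}(\cA_0)$. The space $\{\zeta,\bar\zeta\}^\perp$ is invariant under all $\cA_\tau$, and on it $\beta$ is not an eigenvalue of $\cA_0$. So, as $\tau\downarrow0$, the projections $1_{[\beta,\infty)}(\cA_\tau)$ converge strongly to the projection $\Pi'$ onto $\ran\Pi\oplus\mathbb C\bar\zeta$. Thus $\Pi'$ is bounded below on $\ran\cQ$, and the adjoint map $\cQ:\ran\Pi'\to\ran\cQ$ is onto.

It follows that $\cQ$ annihilates a function $\zeta+c\bar\zeta+u$ with $c\in\mathbb C$ and $u\in\ran\Pi$. Taking its real or imaginary part and normalizing, we find $b$ with $|b|=1$ and a new $u\in\ran\Pi$ such that
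$$
\cQ(\re(b\zeta)+u)=0 .
$$
Take $\Omega$ and $f_\varepsilon$ from (H4) and put $u_\varepsilon=1_\Omega J_\varepsilon u$. Then $Q(f_\varepsilon+u_\varepsilon)\to0$. The spectral measure of $u$ vanishes on the closed half-line $(-\infty,\beta]$, so $(I-P_0)u_\varepsilon\to0$. Further, $(A_0-\beta)f_\varepsilon\to0$ and $u$ lies in the closure of the range of $\cA_0-\beta$. Therefore $\langle f_\varepsilon,u_\varepsilon\rangle\to0$. The second inequality in \eqref{angle} now gives
$$
(1-\kappa^2)\|f_\varepsilon\|^2\leq(1-\kappa^2)\|f_\varepsilon+u_\varepsilon\|^2+o(1)\leq\|(I-P_0)f_\varepsilon\|^2+o(1),
$$
which contradicts (H4).
\end{proof}

\textbf{Proof of the second part of Theorem \ref{main}.}
Let $\mathcal H=L_2(\T_q)$, $\beta=2\cos\theta$ and $A_\tau=e^{-i\tau|x|}Ae^{i\tau|x|}$. Then $P_0$ is the projection onto $PW_\omega(\T_q)$. Suppose that $\|P_0-1_U\|\leq\kappa<1$ for some set $U$. We will verify (H1)--(H4).

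\smallskip
\emph{The stationary space.} A configuration consists of the tree with its end, a numbering of the children of each vertex, a root $o$, a set $U$ with $\|P_0-1_U\|\le\kappa$, and a number $\zeta$ with $|\zeta|=1$. Let $X$ be the space of isomorphism classes of configurations, with the topology of local convergence. It is nonempty. It is compact and metrizable, since the inequality is preserved under strong limits of $1_U$. We identify the underlying rooted trees with one another by renumbering cyclically the children of each proper ancestor of $o$, so that the branch of $o$ comes first. Put $Q_\xi=1_U$. This projection commutes with $e^{i\tau|x|}$, which gives (H1).

Let $\xi^x$ be the configuration $\xi$ with the root moved to $x$ and with $\zeta$ multiplied by $e^{i\theta(|x|-|o|)}$. Moving the root to a uniformly chosen child defines a Markov operator on $C(X)$. Let $\mu$ be an extreme point of the set of its stationary probability measures. Let $W$ be the operator of composition with the move to the parent, which is a left inverse of each move to a child. By stationarity, $W$ is an isometry of $L_2(X,\mu)$ and $W^*$ is the Markov operator. The restriction of $\mu$ to a $W$-invariant set is again stationary. By extremality, all $W$-invariant functions are therefore constant.

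Put $\cA_\tau=e^{-i\tau}W+e^{i\tau}W^*$, and let $\cQ$ be multiplication by the indicator of the event $o\in U$. We regard $\zeta$ as a function on $X$. Then $W\zeta=e^{-i\theta}\zeta$, and
$$
\cA_\tau\zeta=2\cos(\theta+\tau)\zeta,\qquad\cA_\tau\bar\zeta=2\cos(\theta-\tau)\bar\zeta .
$$
In the Wold decomposition of $W$ the shift part contributes no eigenvectors to $W+W^*$. On the unitary part the eigenvalues $e^{\pm i\theta}$ of $W$ are simple, because invariant functions are constant. This gives (H3).

\smallskip
\emph{The isometries.} Let $w_\varepsilon(n)=c_\varepsilon n^{-1/2-\varepsilon}$ for $n\geq1$ and $w_\varepsilon(0)=0$, where $c_\varepsilon$ makes the $l_2$-norm equal to one. Note that $c_\varepsilon\to0$. If $x$ lies $n\geq1$ generations below $o$, in the branch of its $j$-th child, put
$$
(J_\varepsilon\varphi)(\xi)(x)=e^{2\pi ij/q}\,q^{-n/2}\,w_\varepsilon(n)\,\varphi(\xi^x).
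$$
At all other vertices put zero. By stationarity $J_\varepsilon$ is an isometry, and $QJ_\varepsilon=J_\varepsilon\cQ$. At such a vertex $x$ the function $A_\tau J_\varepsilon\varphi$ equals
$$
e^{2\pi ij/q}q^{-n/2}\big(e^{-i\tau}w_\varepsilon(n-1)W\varphi+e^{i\tau}w_\varepsilon(n+1)W^*\varphi\big)(\xi^x).
$$
Its value at $o$ has norm at most $w_\varepsilon(1)\|\varphi\|$ in $L_2(X)$. Since $\sum|w_\varepsilon(n)-w_\varepsilon(n-1)|^2\to0$, we get (H2).

\smallskip
\emph{The phase.} Since $q\geq2$, the numbers $e^{2\pi ij/q}$ have sum zero. So $(J_\varepsilon\re(b\zeta))(\xi)$ lies in a single sector, and its profile is
$$
w_\varepsilon(n)\re\big(b\zeta(\xi)e^{i\theta n}\big).
$$
The squared norm of this profile tends to $1/2$, uniformly in $\xi$. Uniformly in $0<\varepsilon\le1/4$,
\begin{equation}\label{wave}
\int_0^\theta s^{\varepsilon-1/2}\sin((\theta-s)n)\,ds
=\frac{\Gamma(\frac12+\varepsilon)}{n^{1/2+\varepsilon}}\sin\Big(\theta n-\frac\pi4-\frac{\pi\varepsilon}2\Big)+O\Big(\frac1n\Big).
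\end{equation}
The left side has the form \eqref{profile}. Hence the distance from $w_\varepsilon(n)\sin(\theta n-\pi/4)$ to the space of Paley-Wiener profiles tends to zero. (The phase $\pi/4$ is the critical one in Kadec's $1/4$ theorem.)

Let $\Omega=\{|b\zeta-e^{-3\pi i/4}|<\delta\}$. The distribution of $\zeta$ is invariant under rotation by $\theta$. As $\theta/\pi$ is irrational, it is uniform, and so $\mu(\Omega)>0$. We obtain
$$
\lim\|f_\varepsilon\|^2=\mu(\Omega)/2,\qquad\limsup\|(I-P_0)f_\varepsilon\|^2\leq\delta^2\mu(\Omega).
$$
For small $\delta$ this is (H4), and Lemma \ref{obst} gives a contradiction. Theorem \ref{main} is proved. \qed

\section{Paley-Wiener spaces on hyperbolic spaces}

On a hyperbolic space the depth is a continuous variable, so every phase occurs at every bandwidth.

We realize $\mathbb H^{n+1}$ as the solvable group $\mathbb G=\R^n\times\R$ with the product
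$$
(x,t)(x',t')=(x+e^{-t}x',t+t')
$$
and the left-invariant metric $dt^2+e^{2t}|dx|^2$. Multiplication by $e^{nt/2}$ maps $L_2(\mathbb H^{n+1})$ unitarily onto $\mathcal H=L_2(dx\,dt)$. It turns $-\Delta-n^2/4$ into
$$
H=-\partial_t^2-\sum_{j=1}^n(e^{-t}\partial_{x_j})^2 .
$$
The vector fields here are left-invariant, and the right translations $R_uf(s)=f(su)$ are unitary in $\mathcal H$. By the theorems of Hunt and Nelson \cite{Hu}, \cite{Ne} there is a symmetric probability measure $\nu$ on $\mathbb G$ with the following property. In every unitary representation $\pi$, the operator $\int\pi(u)\,d\nu(u)$ is $\exp(-H_\pi)$, where $H_\pi$ is the self-adjoint operator corresponding to $H$.

\smallskip
\textbf{Proof of Theorem \ref{hyp}.}
Write $\omega=n^2/4+\theta^2$ with $\theta>0$. Put $\beta=e^{-\theta^2}$ and
$$
A_\tau=e^{-i\tau t}e^{-H}e^{i\tau t}=\int e^{i\tau t(u)}R_u\,d\nu(u).
$$
Then $P_0$ is the projection onto $PW_\omega$. Suppose that $\Lambda$ is a complete interpolating set.

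\smallskip
\emph{Condition (H1).} By homogeneity and elliptic regularity, $\sup|\nabla f|\leq C\|f\|$ on $PW_\omega$. Since the Lagrange functions have bounded norms, $\Lambda$ is separated. Take a nonnegative radial bump of norm one. Let its support be so small that its translates $b_\lambda$, $\lambda\in\Lambda$, have disjoint supports and that its spherical transform is positive on the band. Convolution with the bump is then an isomorphism of $PW_\omega$. Hence the projection $Q_\Lambda$ onto the closed span of the $b_\lambda$ maps $PW_\omega$ isomorphically onto this span, and $\|P_0-Q_\Lambda\|=\kappa_0<1$.

Let $X$ consist of the pairs $\xi=(\Lambda',\zeta)$, where $|\zeta|=1$ and $\Lambda'$ is a set with the same separation constant and with $\|P_0-Q_{\Lambda'}\|\le\kappa_0$. Put $Q_\xi=Q_{\Lambda'}$. Local convergence of separated sets implies strong convergence of these projections, so $X$ is compact. Conjugation by $e^{i\tau t}$ changes $Q_\xi$ by $O(\tau)$ in norm, because $t$ has bounded oscillation on each bump. So (H1) holds for small $\tau$, with $\kappa=(1+\kappa_0)/2$.

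\smallskip
\emph{Condition (H2).} The group acts on $X$ by $\xi u=(u^{-1}\Lambda',e^{i\theta t(u)}\zeta)$. It is amenable, so there is an ergodic invariant probability measure $\mu$. Put $\pi(u)\varphi(\xi)=\varphi(\xi u)$. By left-invariance,
$$
Q_\xi f(s)=\int k(\xi s,u)f(su)\,du,
$$
where $k$ is real and bounded and vanishes for $u$ outside a fixed compact set. Define
$$
\cA_\tau=\int e^{i\tau t(u)}\pi(u)\,d\nu(u),\qquad\cQ\varphi(\xi)=\int k(\xi,u)\varphi(\xi u)\,du .
$$
Fix $\delta>0$ with $(1+\theta)^2\delta^2<(1-\kappa^2)/2$. Take a unit vector $\psi\in L_2(\R^n)$ whose Fourier transform is supported in $e^{-\delta}\le|\eta|\le e^\delta$. Let $w_\varepsilon(t)=c_\varepsilon t^{-1/2-\varepsilon}1_{t\geq1}$ have norm one, and put
$$
W_\varepsilon(x,t)=\psi(x)w_\varepsilon(t),\qquad(J_\varepsilon\varphi)(\xi)(s)=W_\varepsilon(s)\varphi(\xi s).
$$
Then $J_\varepsilon$ is an isometry. The function $w_\varepsilon$ becomes translation invariant, and its mass escapes to $t=+\infty$. Therefore $\|R_uW_\varepsilon-W_\varepsilon\|\to0$ for each $u$. Dominated convergence gives both limits in (H2). They also show that $\cQ$ is an orthogonal projection.

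\smallskip
\emph{Condition (H3).} On the vectors fixed by the normal subgroup $\R^n$, the representation $\pi$ is a one-parameter group $e^{itB}$, and $\cA_\tau=e^{-(B+\tau)^2}$. By ergodicity the eigenvalues $\pm\theta$ of $B$ are simple, with eigenvectors $\zeta$ and $\bar\zeta$. On the orthogonal complement, by Mackey's theory \cite[Chapter 6]{Fo}, $\pi$ is a direct integral of representations induced from nontrivial characters $\eta$ of $\R^n$. In each of them $H$ becomes the operator
$$
H_\eta=-\partial_t^2+|\eta|^2e^{-2t}\quad\text{in }L_2(\R),
$$
which has no eigenvalues. This proves (H3).

\smallskip
\emph{Condition (H4).} The Fourier transform in $x$ decomposes $H$ into the operators $H_\eta$. For $|\eta|=1$ the operator $H_\eta$ is diagonalized by the Kontorovich-Lebedev transform. Its generalized eigenfunction $\phi_\lambda$ with eigenvalue $\lambda^2$ is a multiple of $K_{i\lambda}(e^{-t})$. We normalize it so that
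$$
\phi_\lambda(t)=\sin(\lambda t+\alpha(\lambda))\,1_{t\geq1}+O(e^{-|t|})
$$
uniformly for $\theta/2\le\lambda\le\theta$, with a smooth phase $\alpha$. The function $\int_0^{\theta/2}s^{\varepsilon-1/2}\phi_{\theta-s}\,ds$ lies in the spectral subspace of $H_\eta$ for $[0,\theta^2]$. Replacing $\alpha(\theta-s)$ by $\alpha(\theta)$ changes it by $O(1/t)$ for $t\geq1$, as an integration by parts shows. So, as in \eqref{wave}, this function equals
$$
\Gamma(\tfrac12+\varepsilon)\,t^{-1/2-\varepsilon}\sin\big(\theta t+\alpha(\theta)-\tfrac\pi4-\tfrac{\pi\varepsilon}2\big)\,1_{t\geq1}
$$
up to a term bounded in $L_2(\R)$ uniformly in $\varepsilon$. For general $\eta$ the operator $H_\eta$ is obtained by the translation of $t$ by $\log|\eta|$. On the support of $\hat\psi$ this changes the phase by at most $\theta\delta$.

The distribution of $\zeta$ is invariant under all rotations. Hence the set
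$$
\Omega=\{|b\zeta-e^{i(\alpha(\theta)-3\pi/4)}|<\delta\}
$$
has positive measure. For $\xi\in\Omega$ the function $\psi(x)w_\varepsilon(t)\re(b\zeta e^{i\theta t})$ has squared norm $1/2+o(1)$, and its distance to $PW_\omega$ is at most $(1+\theta)\delta+o(1)$. By the choice of $\delta$ this gives (H4). Lemma \ref{obst} yields a contradiction, and Theorem \ref{hyp} is proved. \qed

\end{document}
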